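# Which container is best for an interacting quantum gas?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare a quantum gas in containers of equal volume and arbitrary shape. The particles are bosons, fermions or Boltzmann particles, and they interact through a stable pair potential. We prove that, at low density, the sphere has the lowest free energy and grand potential among all open sets, once its radius exceeds a universal multiple of the thermal wavelength. The inequality is exact, and the density threshold depends on neither the volume nor the shape. The excess grand potential of any other container equals its one-particle value up to a relative error of the order of the fugacity. An example shows that the restriction to low fugacity cannot be removed.

## I. Introduction

A confined quantum particle is repelled by the walls over a distance of the order of its thermal wavelength. The thermodynamics of a gas therefore depends on the shape of its container [1,2]. Araújo Filho and Reis [3] compared ideal gases in a sphere, a cylinder and an ellipsoid numerically. They treated a mean-field interaction in a box and asked what happens to an interacting gas in curved geometries.

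Rigorous comparisons have mostly concerned one-body problems. Luttinger [4] showed that the ball maximizes the one-particle partition function at fixed volume. Rearrangement [5] extends this to ideal bosons and to radially increasing pair potentials, but it does not handle fermionic signs or repulsion. For Riesz means, which describe ideal fermions at zero temperature, Frank and Larson [6] proved that optimizers among convex sets converge to a ball. Bucur, Lamboley, Nahon and Prunier [7] bounded the variation of one-body spectral sums at fixed volume by the Faber–Krahn deficit; see also [8]. For interacting Brownian loops, Poghosyan and Zessin [9] obtained the volume and boundary terms under dilations of a fixed planar domain. We know of no earlier exact comparison of all containers for an interacting gas at fixed density.

We measure lengths in units of $\hbar\sqrt{\beta/2M}$ and energies in units of $k_BT$. The Hamiltonian is
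$$H_N=-\sum_i\Delta_i+\sum_{i<k}v(x_i-x_k),$$
with Dirichlet conditions on an open set $\Omega\subset\mathbb R^3$. The potential is radial and satisfies, for all configurations,
$$|v(x)|\le v_0(1+|x|)^{-6},\qquad \sum_{i<k\le N}v(x_i-x_k)\ge -v_1N. \tag{1}$$
Van der Waals tails are thus allowed. The spin degeneracy is $q$, and $\chi=1,-1,0$ labels Fermi, Bose and Boltzmann statistics. We write $Z_N$ for the canonical partition function and
$$\Xi=\sum_Nz^NZ_N,\qquad \ln\Xi=\sum_{N\ge1}b_Nz^N,\qquad Z(\Omega)=\operatorname{Tr}e^{\Delta_\Omega},$$
so that $b_1=qZ$.

**Theorem.** *There is an absolute constant $R_0$, and there are constants $C_v,z_0,n_0>0$ depending only on $v_0,v_1,q$, with the following property. Let $B$ be a ball of radius $R\ge R_0$, and let $\Omega$ be any open set with $|\Omega|=|B|$. Then, for each statistics:*

*(a) For all $N$,*
$$|b_N(B)-b_N(\Omega)|\le C_v^N\,[Z(B)-Z(\Omega)].$$

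*(b) For $0<z\le z_0$,*
$$\ln\Xi(B)-\ln\Xi(\Omega)=qz\,[Z(B)-Z(\Omega)]\,(1+O(z))\ge0 .$$

*(c) For $1\le N\le n_0|\Omega|$, one has $Z_N(\Omega)\le Z_N(B)$. If $Z(\Omega)\ge Z(B)/20$, then*
$$\ln\frac{Z_N(B)}{Z_N(\Omega)}=N\ln\frac{Z(B)}{Z(\Omega)}\,\bigl(1+O(N/|\Omega|)\bigr).$$

*The errors are uniform in $\Omega$ and $R$. In (b) and (c), $\Omega$ attains the value of the ball only if it is a ball up to a set of zero capacity.*

The strategy of controlling a perturbation by the deficit of the leading term is familiar from liquid drop models [10] and from [7]. Here we implement it by marking the point of each cluster of Brownian loops that lies farthest from the origin. This needs no regularity of $\Omega$.

Section II develops this decomposition. Section III treats one spinless particle, and Section IV treats exchange cycles. Section V proves the theorem for interacting gases. Section VI gives applications, and Section VII concludes.

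## II. Partition function for different geometries

Let $B_r$ be the ball of radius $r$ about the origin, and let $B=B_R$ with $R\ge4$. Put $A=\mathbb R^3\setminus\Omega$ and $f=1_\Omega-1_B$, so that $\int f=0$. The position of the origin relative to $\Omega$ is arbitrary until Section III B. Constants $c,C$ are absolute unless they carry a subscript.

### A. The apex decomposition

For a compact set $K\ni0$, let $\rho=\max_{k\in K}|k|$ and $\Omega\ominus K=\{x:x+K\subset\Omega\}$. Every coefficient $b_N$ will have the form
$$\Phi_\nu(\Omega)=\int|\Omega\ominus K|\,d\nu(K),$$
where $\nu$ is a rotation-invariant signed measure.

The *apex* $y_K(x)$ is the point of $x+K$ farthest from the origin. We call $x+K$ *defective* if its apex lies in $\Omega$ but $x+K\not\subset\Omega$. Let $\mathcal E(K)$ be the volume of the set of such $x$.

**Lemma 1.** *The apex is unique for almost every $x$, and the image of Lebesgue measure under $y_K$ has density at most $1$. The mean $g_K(r)$ of this density over $\partial B_r$ satisfies $0\le g_K'(r)\le C\rho/r^2$.*

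*Proof.* The function $\frac12\max_k|x+k|^2$ is $\frac12|x|^2$ plus a convex function. Wherever it is differentiable, the apex is unique and equals its gradient. Hence $|y_K(x)-y_K(x')|\ge|x-x'|$, which bounds the density by $1$.

For finite $K$, the density is the indicator of those $y$ for which some $k\in K$ satisfies
$$2y\cdot(k'-k)+|k'-k|^2\le0\quad\text{for all }k'\in K.$$
This set is preserved by dilations with factor at least $1$, so $g_K$ is nondecreasing. The general case follows by approximation, since
$$V(r):=|\bar B_r\ominus K|=4\pi\int_0^r s^2g_K(s)\,ds .$$

Let $a\le\rho$ be the circumradius of $K$. By the Brunn–Minkowski inequality, $W=V^{1/3}$ is concave on $[a,\infty)$, and it vanishes on $[0,a]$. Thus $W'/W\le1/(r-a)$ for $r>a$, and
$$g_K'\le2g_K\Bigl(\frac{W'}W-\frac1r\Bigr)\le\frac{2a\,g_K}{r(r-a)} .$$
It remains to show that $g_K\le C(r-a)/r$ for $a<r<2a$.

Translate $K$ so that its circumcenter is $0$. By Carathéodory's theorem, $0=\sum\lambda_ik_i$ for at most four points $k_i\in K$ with $|k_i|=a$, and we may take $\lambda_0\ge1/4$. If $x+K\subset\bar B_r$, then $|x|^2+2x\cdot k_i\le D:=r^2-a^2$ for each $i$. Consequently
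$$|x|^2\le D,\qquad -3D/2\le x\cdot k_0\le D/2 .$$
So $V\le2\pi D^2/a\le Cr(r-a)^2$. The bound follows from $4\pi r^2g_K\le3V/(r-a)$. ∎

Set $m(r)=1/(1+r)$ and define
$$\mathcal M=\int|f(y)|\,\bigl|m(|y|)-m(R)\bigr|\,dy=\int_Bm-\int_\Omega m .$$
Note that $c\,|B_2\setminus\Omega|\le\mathcal M\le2\pi R^2$. Lemma 1 gives
$$|g_K(r)-g_K(R)|\le C(1+\rho)\,|m(r)-m(R)|.$$

The volume $|\Omega\ominus K|$ equals $|\{x:y_K(x)\in\Omega\}|-\mathcal E(K)$, and the ball $B$ has no defective placements. Rotation invariance and $\int f=0$ therefore give the exact identity
$$\Phi_\nu(B)-\Phi_\nu(\Omega)=\int\mathcal E\,d\nu-\iint f(y)\,[g_K(|y|)-g_K(R)]\,dy\,d\nu .$$
In particular,
$$\Bigl|\Phi_\nu(B)-\Phi_\nu(\Omega)-\int\mathcal E\,d\nu\Bigr|\le C\mathcal M\int(1+\rho)\,d|\nu| . \tag{2}$$

### B. Defective pairs

Let $\mathcal P_L$ be the six-dimensional volume of
$$\{(y,y')\in\Omega\times A:\ |y'|<|y|,\ |y-y'|\le L\},$$
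and put $\mathcal P=\mathcal P_1$.

**Lemma 2.** *For $L\ge1$, $\mathcal P_L\le CL^5\mathcal P$. The pairs with $|y'|\ge|y|/2$ contribute at most $CL^4\mathcal P$.*

*Proof.* Describe a pair by its radii $r>r'$, its angle $\vartheta$ and a rotation $\mathcal R$. Then
$$dy\,dy'=c\,r^2r'^2\sin\vartheta\,dr\,dr'\,d\vartheta\,d\mathcal R .$$
Join $y$ to $y'$ by points $y_0,\dots,y_n$, with $n=\lceil5L\rceil$, interpolating the radius and the angle linearly. Since $r\vartheta\le\pi|y-y'|$, each step has length at most $1$. Some step goes from $\Omega$ to $A$.

The pair $(y_j,y_{j+1})$ determines $(y,y')$. Using $\sin\vartheta\le n\sin(\vartheta/n)$, we get
$$dy\,dy'\le n^3\Bigl(\frac{rr'}{r_jr_{j+1}}\Bigr)^2dy_j\,dy_{j+1}\le n^3\min\Bigl(\frac n{n-j},\frac r{r'}\Bigr)^2dy_j\,dy_{j+1}.$$
Summing over $0\le j<n$ proves both claims. ∎

With $\varkappa(x)=(1+|x|)^{-6}$, a dyadic sum gives
$$\iint_{|y'|<|y|}1_\Omega(y)1_A(y')\,\varkappa(y-y')\,dy\,dy'\le C\mathcal P. \tag{3}$$

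## III. Noninteracting gases: spinless particles

Brownian motion has generator $\Delta$ throughout. Let $K_j$ be the range of a Brownian bridge from $0$ to $0$ of duration $j$. By the Feynman–Kac formula,
$$\operatorname{Tr}e^{j\Delta_\Omega}=(4\pi j)^{-3/2}\,\mathbb E|\Omega\ominus K_j|.$$
Define
$$\mathcal E_j=\mathbb E\,\mathcal E(K_j),\qquad \delta=(4\pi)^{3/2}[Z(B)-Z(\Omega)],\qquad \mathcal D=\delta+\mathcal M .$$
Luttinger's inequality says that $\delta\ge0$, and (2) gives $\mathcal E_1\le C\mathcal D$.

### A. Paths that leave the container

Let $\mathbb W$ be the measure on Brownian paths with a Lebesgue-distributed starting point and an exponential duration of mean $1$. Let $\Theta$ be the $\mathbb W$-measure of the defective paths.

**Lemma 3.** $\Theta+\mathcal P\le C\mathcal D$.

*Proof.* **Preliminaries.** Fix $y$ with $r=|y|\ge1$. Let $n_y$ be the measure of Brownian excursions from $y$ into $B_r$, and let $\zeta$ denote the exit time from $B_r$. The density $P_t(y,x)$ of $n_y$ at time $t$ is the inward normal derivative at $y$ of the Dirichlet heat kernel of $B_r$. With the Dirichlet resolvent of $B_r$, put
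$$S(x)=\bigl[(1-\Delta)^{-1}1\bigr](x)=1-\frac{r\sinh|x|}{|x|\sinh r},\qquad p(y,x)=\int_0^\infty e^{-t}P_t(y,x)\,dt .$$
Then $S(x)$ is comparable to $\min(1,r-|x|)$, and $\int p(y,x)\,dx=\coth r-1/r\le1$.

For $t\le1$, the heat kernel of the unit ball is bounded above and below by expressions
$$C\min\bigl(1,d(x)d(x')/t\bigr)\,t^{-3/2}e^{-c|x-x'|^2/t},$$
where $d$ is the distance to the boundary and the two bounds have different constants [11]. Scaling and the semigroup property give, uniformly in $r\ge1$,
$$\begin{aligned}p(y,x)&\le Ce^{-c|x-y|}S(x)&&\text{if }|x-y|\ge1,\\ P_t(y,x)&\le CS(x)&&\text{if }t\ge\tfrac12,\\ P_t(y,x)&\ge c_LS(x)&&\text{if }\tfrac14\le t\le1,\ |x-y|\le L.\end{aligned} \tag{4}$$

We also use the decomposition of a diffusion at its maximum [12], applied to the radial part. A path with Lebesgue-distributed starting point splits at its apex $y$ into two pieces issuing from $y$, of durations $t_1,t_2$. Their joint measure is $dy\,dt_1\,dt_2\,n_y\otimes n_y$, restricted to $\zeta_i>t_i$. For a loop, the two pieces must end at the same point. To see this, stop a path whose maximal radius lies in $(r,r+dr)$ when it first hits $\partial B_r$. The reversed first piece has measure $n_y$. The second starts at depth $dr$ in $B_{r+dr}$ and has measure $dr\,n_y$.

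For a compact set $F\not\ni y$ with hitting time $\tau$, define
$$h_F(x)=\mathbb E_x[e^{-\tau}S(\omega_\tau);\tau<\zeta],\qquad \phi_y(F)=n_y[e^{-\tau}S(\omega_\tau);\tau<\zeta].$$
The quantity $U_r(F)=\int h_F$ is the $\mathbb W$-measure of paths that meet $F$ and stay in $B_r$. By the decomposition, paths that meet $F$ and have apex in $dy$ have $\mathbb W$-measure at most $2\phi_y(F)\,dy$.

The function $h_F$ is the balayage of $S$ onto $F$ [13]. Thus $h_F=(1-\Delta)^{-1}\mu_F$ for a positive measure $\mu_F$ on $F$, and $h_F=S$ quasi-everywhere on $F\cap B_r$. It follows that
$$\phi_y(F)=\int p(y,x)\,d\mu_F(x),\qquad U_r(F)=\int S\,d\mu_F=\int\bigl(|\nabla h_F|^2+h_F^2\bigr)\ge c\,|F\cap B_r|. \tag{5}$$
The last step is Hardy's inequality $\int|\nabla h|^2\ge\frac14\int h^2/(r-|x|)^2$.

**Near obstacles.** Let $L\ge3$. For $y\in\Omega\setminus B_1$, take $F=F_y=A\cap\{|x-y|\le L\}$. The Markov property at time $1/2$, together with (4) and (5), gives
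$$\begin{aligned}n_y[e^{-\tau}S(\omega_\tau);\tau\le\tfrac12,\tau<\zeta]&\ge\phi_y(F)-e^{-1/2}\int P_{1/2}(y,x)h_F(x)\,dx\\&=\int d\mu_F(x)\int_0^{1/2}e^{-t}P_t(y,x)\,dt\ \ge\ c_L\phi_y(F).\end{aligned}$$
In the decomposition of a loop of duration $1$, keep only $t_1\le1/2$, and require the second piece to hit $F_y$ by time $1/2$. This yields
$$\mathcal E_1\ge c\int_{\Omega\setminus B_1}n_y[P_{1-\tau}(y,\omega_\tau);\tau\le\tfrac12,\tau<\zeta]\,dy\ge c_L\int_{\Omega\setminus B_1}\phi_y(F_y)\,dy. \tag{6}$$

By (4) and (5),
$$\phi_y(F_y)\ge c_LU_{|y|}(F_y)\ge c_L|F_y\cap B_{|y|}|.$$
Hence $\mathcal P\le C\mathcal E_1+C|B_1\setminus\Omega|\le C\mathcal D$.

Moreover, $U_1(A\cap\bar B_1)$ is at most $C_L\phi_y(F_y)$ for $y\in\Omega\cap(B_2\setminus B_1)$, and it is always at most $|B_1|$. Integrating over $B_2\setminus B_1$ gives
$$U_1(A\cap\bar B_1)\le C\bigl(\mathcal E_1+|B_2\setminus\Omega|\bigr)\le C\mathcal D. \tag{7}$$

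**Distant obstacles.** Tile space by closed unit cubes $Q$. Let $\Theta_Q$ be the $\mathbb W$-measure of paths that meet $A\cap Q$ and have their apex in $\Omega$. The diameter of a path has exponential tails, so by Lemma 1,
$$\Theta\le\Theta^+:=\sum_Q\Theta_Q\le C|\Omega|<\infty .$$
Paths with apex in $B_1$ contribute at most $C\mathcal D$ to $\Theta^+$, by (7). The others contribute at most
$$2\int_{\Omega\setminus B_1}\sum_Q\phi_y(A\cap Q)\,dy.$$

In this sum, the cubes with $\operatorname{dist}(y,Q)\le L-2$ contribute at most $C_L\mathcal D$, by (6). For the remaining cubes, (4) and (5) give
$$\phi_y(A\cap Q)\le Ce^{-c\operatorname{dist}(y,Q)}\,U_{|y|}(A\cap Q).$$
Split the paths counted by $U_{|y|}$ according to whether their own apex $y'$ lies in $\Omega$ or in $A$. Lemma 1 then gives
$$U_{|y|}(A\cap Q)\le\Theta_Q+C\int_{A\cap B_{|y|}}e^{-c\operatorname{dist}(y',Q)}\,dy'.$$
Summing over $Q$, integrating over $y$ and using (3), we obtain
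$$\Theta^+\le C_L\mathcal D+Ce^{-cL}\Theta^++C\mathcal P.$$
A sufficiently large absolute $L$ finishes the proof. ∎

### B. Comparison with the sphere

The next estimate is a heat-trace counterpart of the strong isoperimetric inequality of Fusco and Julin [14]. Its use of spherical harmonics follows Fuglede [15].

**Proposition 4.** *There is $R_0$ such that, for $R\ge R_0$, the origin can be chosen so that $\mathcal M\le C\delta$.*

*Proof.* We use a large constant $L$ and small constants $\varepsilon,\alpha$. They will be fixed in this order, with $R_0$ last. Write $K=K_1$ and $\sigma_0=\mathbb E\max_{k\in K}k_3=\sqrt\pi/2$.

**Step 1: reduction to nearly spherical sets.** If $\delta>\kappa R^2$ for a fixed $\kappa>0$, any origin will do, since $\mathcal M\le2\pi R^2$. Suppose therefore that $\delta\le\kappa R^2$. The two-term expansion of $Z(B)$, recalled in (18) below, gives
$$I:=|\Omega|-\mathbb E|\Omega\ominus K|\le4\pi\sigma_0R^2\,(1+C\kappa+o(1)).$$

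Let $\omega$ be the bridge, let $n=\lceil R^{2/3}\rceil$, and put $F(x)=\mathbb E\,1_\Omega(x+n\omega_{1/2})$. This is a Gaussian smoothing of $1_\Omega$. The quantity $\|1_\Omega(\cdot+h)-1_\Omega\|_1$ is subadditive in $h$, and $\{0,\omega_{1/2}\}\subset K$. Hence
$$\|F-1_\Omega\|_1\le2nI=o(R^3).$$

Smoothing the inequality $1_{\Omega\ominus K}\le1_\Omega(\cdot+k)$ gives $|\Omega\ominus K|\le\int\min_{k\in K}F(x+k)\,dx$. Taylor's formula, with
$$\int\sup_{|x'-x|\le\rho}|\nabla^2F(x')|\,dx\le C(1+\rho)^3R^3/n^2,$$
then yields
$$\sigma_0\int|\nabla F|\le I+CR^3/n^2=I+o(R^2).$$

By the coarea formula, some level set $\{F>t\}$ with $\kappa<t<1-\kappa$ has perimeter at most $4\pi R^2(1+C\kappa+o(1))$. It differs from $\Omega$ by volume $o(R^3)$. The isoperimetric deficit controls the squared relative distance in measure to a ball [16]. So $\Omega$ is as close to a ball as we wish, relative to $R^3$, when $\kappa$ is small and $R$ is large.

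Choose the origin at a maximum of the $C^1$ function $x\mapsto\int_\Omega(4R^2-|y-x|^2)_+\,dy$. For a ball, this function has a unique maximum at the center. We may thus assume
$$\int|f|\le\alpha R^3,\qquad\int_{B_{2R}}f(y)\,y\,dy=0. \tag{8}$$

**Step 2: reduction to finitely many harmonics.** Divide space into the core $D_0=B_{R/8}$, the shell $D_1=\{||y|-R|<\varepsilon R\}$, and the rest $D_2$. Let $\mathcal M_0,\mathcal M_1,\mathcal M_2$ be their contributions to $\mathcal M$.

For $y\in\Omega\triangle B$ in $D_2$, consider the ball of radius $\varepsilon R/4$ whose center is $y$ moved radially by $\varepsilon R/2$ toward $\partial B$. If $\alpha\le c\varepsilon^3$, at least half of its points form a defective pair with $y$. Lemmas 2 and 3 give $(\varepsilon R)^3\int_{D_2}|f|\le C(\varepsilon R)^4\mathcal D$. Therefore
$$\mathcal M_2\le\frac CR\int_{D_2}|f|\le C\varepsilon\mathcal D. \tag{9}$$

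In the shell write $y=R(1+s)\theta$, with $\theta\in\mathbb S^2$, and define
$$u(\theta)=\int_{-\varepsilon}^\varepsilon f\,ds,\qquad w(\theta)=\int_{-\varepsilon}^\varepsilon fs\,ds .$$
Since $f$ has the sign of $s$, we have $w\ge\frac12(\int|f|\,ds)^2\ge\frac12u^2$. For $R\ge1/\varepsilon$ we also have $\mathcal M_1=(1+O(\varepsilon))R^2\int w$.

Let $a(s),a'(s)$ be the restrictions of $1_\Omega$ to the rays $\theta,\theta'$, and let primes on $u,w$ denote values at $\theta'$. Direct integration gives
$$\iint_{s'<s}\bigl[a(s)(1-a'(s'))+a'(s)(1-a(s'))\bigr]ds\,ds'=\bigl(w-\tfrac12u^2\bigr)+\bigl(w'-\tfrac12u'^2\bigr)+\tfrac12(u-u')^2 .$$
Integrate this over $|\theta-\theta'|<\varepsilon$. By Lemmas 2 and 3, the left side is at most $CR^{-6}(\varepsilon R)^4\mathcal D$. If $\mathsf A$ denotes averaging over these caps, we obtain
$$\int\bigl(w-\tfrac12u^2\bigr)+\langle u,(1-\mathsf A)u\rangle\le C\varepsilon^2R^{-2}\mathcal D .$$

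The operator $\mathsf A$ is a compact contraction commuting with rotations. Its eigenvalues are therefore at most $1/2$ on harmonics of degree above some $\ell_*(\varepsilon)$. The corresponding part of $u$ has squared $L^2$ norm at most $C\varepsilon^2R^{-2}\mathcal D$.

The part of $u$ of degrees $0$ and $1$ has norm at most $C\alpha$. Its norm is also at most $CR^{-2}\mathcal D$, by $\int f=0$, (8), (9) and $\int_{D_0}|f|\le CR\mathcal M$. Its squared norm is thus at most $C\alpha R^{-2}\mathcal D$.

Let $u_*$ be the part of $u$ of degrees $2,\dots,\ell_*$. We have shown that
$$\mathcal M_1=R^2\!\int w+O(\varepsilon\mathcal D)=\tfrac12R^2\|u_*\|^2+O(\varepsilon\mathcal D),\qquad\|u_*\|^2\le C\min(\alpha,R^{-2}\mathcal D). \tag{10}$$

**Step 3: an upper bound on the partition function.** Let $\delta^L$ be the contribution to $\delta$ of the loops with $\rho\le L$. Apply (2) to the other loops and use $\mathcal E\ge0$. This gives
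$$\delta\ge\delta^L-Ce^{-cL^2}\mathcal M. \tag{11}$$

For $\rho\le L$, slide $K$ from the origin in the direction $e_3$ until it first touches $\partial B$, at displacement $t_*$. Let $\xi\in K$ be a point of contact. Then, for $t>L$,
$$te_3+K\subset B\iff te_3+\xi\in B .$$
Averaging over rotations about $e_3$, we may take the law of $\xi$ to be axially symmetric. Write $\mathbb E_L$ for expectation restricted to $\rho\le L$. Put $p_L=\mathbb E_L1$ and $\mathbb E_L\xi=\sigma e_3$. Since $\xi_3\ge\max_kk_3-L^2/(2t_*)$, we have $\sigma_0/2\le\sigma\le\sigma_0$ for large $L$ and $R$.

For a unit vector $e$, let $\xi_e$ be $\xi$ rotated by any rotation taking $e_3$ to $e$. Rotation invariance gives
$$\mathbb E_L1[x+K\subset\Omega]\le\mathbb E_L1_\Omega(x+\xi_e). \tag{12}$$
For $\Omega=B$, equality holds if $|x|>L$ and $e=\hat x:=x/|x|$. It also holds for every $e$ if $x$ is farther than $L$ from $\partial B$.

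We now choose $e$ at random, depending on $x$. Let $\psi,\psi_0$ be fixed smooth radial functions of $x/R$ with values in $[0,1]$, such that:

- $\psi=1$ for $R/2\le|x|\le2R$, with support in $R/3<|x|<3R$;
- $\psi_0=1$ on $B_{R/6}$, with support in $B_{R/4}$.

For a small tangent field $\mathbf a$ on $\mathbb S^2$, in the span of the gradients of harmonics of degrees $2,\dots,\ell_*$, set
$$X_{\mathbf a}(x)=\frac{\hat x+\mathbf a(\hat x)}{\sqrt{1+|\mathbf a(\hat x)|^2}},\qquad Y(x)=-\frac{\psi_0(x)\,x}{3\sqrt{r_0^2+|x|^2}},\qquad r_0=C_0L^2 .$$
Here $C_0$ is a large absolute constant. Draw $e$ from the probability measure
$$\psi(x)\,\delta_{X_{\mathbf a}(x)}+\bigl(1-\psi(x)+3e\cdot Y(x)\bigr)\frac{de}{4\pi}.$$
Let $G_{\mathbf a}$ be the density of the point $x+\xi_e$ under $dx\,\mathbb E_L$. By (12),
$$\mathbb E_L|\Omega\ominus K|\le\int_\Omega G_{\mathbf a},$$
with equality if $\Omega=B$ and $\mathbf a=0$. The function $G_0$ is radial; call its value on $\partial B$ simply $G_*$. Then
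$$\delta^L\ge-\int f\,(G_{\mathbf a}-G_*)-\Lambda(\mathbf a),\qquad\Lambda(\mathbf a)=\int_B(G_{\mathbf a}-G_0)\ge0. \tag{13}$$

We compute the two parts of $G_{\mathbf a}$ separately. For the first, choose the rotations smoothly near a given point. In the variable $x/R$, the map $x\mapsto x+\xi_{X_{\mathbf a}(x)}$ is a smooth perturbation of the identity with small parameter $\xi/R$. Expanding the change-of-variables formula in this parameter gives
$$p_L\psi-\sigma\operatorname{div}(\psi X_{\mathbf a})+R^{-2}\,\Gamma(y/R,\mathbf a). \tag{14}$$
Here $\Gamma$ and its first two derivatives are bounded in terms of $L$ and $\ell_*$, uniformly in large $R$.

The second part is the average of $(1-\psi+3e\cdot Y)(y-\xi_e)$. It does not depend on $\mathbf a$, and it vanishes in the shell. By Taylor's formula it equals
$$p_L(1-\psi)-\sigma\operatorname{div}Y+O\bigl(L^2(r_0+|y|)^{-2}\bigr). \tag{15}$$

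**Step 4: conclusion.** Choose $\mathbf a=6\nabla\Delta_{\mathbb S^2}^{-1}u_*$. Since $\ell(\ell+1)\ge6$ for $\ell\ge2$,
$$\operatorname{div}_{\mathbb S^2}\mathbf a=6u_*,\qquad\|\mathbf a\|^2\le6\|u_*\|^2 .$$
All norms of $\mathbf a$ and $u_*$ are $O(\|u_*\|)$, with constants depending on $\ell_*$. Below, $o(\mathcal D)$ refers to $\alpha\to0$ and $R\to\infty$ at fixed $L,\varepsilon$. We estimate the four contributions to (13).

*The core.* Here $f\le0$ and $-\operatorname{div}Y\ge\frac23(r_0+|y|)^{-1}$. Also $G_*\le p_L$ for large $R$. For large $C_0$, (15) gives $G_{\mathbf a}-G_*\ge\frac\sigma3(r_0+|y|)^{-1}$. The core therefore contributes at least $\sigma\mathcal M_0/(3r_0)$.

*The region $D_2$.* Here $|G_{\mathbf a}-G_*|\le C/R$, so the contribution is $O(\varepsilon\mathcal D)$ by (9).

*The shell.* By (14),
$$G_{\mathbf a}-G_*=-\frac\sigma R\,\frac{6u_*(\theta)-2s}{1+s}+O_{L,\ell_*}\Bigl(\frac{\|u_*\|^2}R+\frac{|s|+\|u_*\|}{R^2}\Bigr).$$
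Using (10) and $\int|f|\,ds\le\sqrt{2w}$, the contribution is
$$\sigma R^2\Bigl(6\|u_*\|^2-2\int w\Bigr)+O(\varepsilon\mathcal D)+o(\mathcal D)=5\sigma R^2\|u_*\|^2+O(\varepsilon\mathcal D)+o(\mathcal D).$$

*The term $\Lambda$.* By the divergence theorem, the second term of (14) contributes
$$\sigma R^2\int_{\mathbb S^2}\bigl(1-(1+|\mathbf a|^2)^{-1/2}\bigr)\le3\sigma R^2\|u_*\|^2 .$$
Both this expression and $\Lambda$ are minimal at $\mathbf a=0$. Their difference thus has zero gradient there, and by (14) its Hessian is $O_{L,\ell_*}(R)$. Hence $\Lambda\le3\sigma R^2\|u_*\|^2+o(\mathcal D)$.

The shell and $\Lambda$ together give at least $2\sigma R^2\|u_*\|^2$, up to the stated errors. By (10), this is $4\sigma\mathcal M_1+O(\varepsilon\mathcal D)$. With (9) and (11), we arrive at
$$\delta\ge\frac{\sigma_0}{6C_0L^2}\,\mathcal M-\bigl(Ce^{-cL^2}+C\varepsilon+o(1)\bigr)(\delta+\mathcal M),$$
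where $c,C$ are absolute. Choose $L$, then $\varepsilon$, then $\alpha$ and $R_0$, so that the bracket is at most $\sigma_0/(12C_0L^2)$. This proves the proposition. ∎

From now on, $R\ge R_0$ and the origin is the one given by Proposition 4. Then
$$\Theta+\mathcal P+\mathcal M\le C\delta. \tag{16}$$

## IV. Noninteracting gases: bosons and fermions

Quantum statistics introduces loops of every integer duration $j$, since for $v=0$
$$b_j=q\,\frac{(-\chi)^{j-1}}j\operatorname{Tr}e^{j\Delta_\Omega}.$$

**Lemma 5.** $\mathcal E_j\le Ce^j\delta$.

*Proof.* Fix $t\in[3j/4,7j/8]$. A defective loop contains its apex and a point of $A$. Both lie on one of the four arcs of duration $t$ starting at the times $0,j/4,j/2,3j/4$. That arc has the same apex, so it is defective.

With a Lebesgue-distributed base point, the loop measure is invariant under cyclic time shifts. Each arc has density at most $(j/(j-t))^{3/2}\le8^{3/2}$ relative to free Brownian motion of duration $t$. Averaging over $t$ gives $\mathcal E_j\le Ce^j\Theta$. Now use (16). ∎

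Together with (2), this proves part (a) for ideal gases.

## V. Interacting gases

### A. The model

We use Ginibre's loop representation [17]. A loop of duration $j$ carries the measure
$$q\,\frac{(-\chi)^{j-1}z^j}{j\,(4\pi j)^{3/2}}\,dx\,\mathbb P_j(d\omega),$$
where $\mathbb P_j$ is the law of the bridge. Two loops interact through
$$U_{ik}=\sum_{a=0}^{j_i-1}\sum_{a'=0}^{j_k-1}\int_0^1v\bigl(x_i+\omega_i(a+t)-x_k-\omega_k(a'+t)\bigr)\,dt .$$
Each loop also has a self-energy $U_i$, the analogous sum over pairs of its own strands.

The cluster expansion expresses $\ln\Xi$ as a sum over $n$ of $1/n!$ times the integral, over $n$ loops contained in $\Omega$, of
$$\varphi=e^{-\sum_iU_i}\sum_{\text{connected graphs}}\ \prod_{\text{edges }ik}(e^{-U_{ik}}-1).$$
Let $N=\sum_ij_i$. Under the stability condition in (1), the Brydges–Federbush tree inequality [18] states that
$$|\varphi|\le e^{v_1N}\sum_{\text{trees}}\ \prod_{\text{edges }ik}|U_{ik}| .$$

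Let $K$ be the union of the loops, translated so that $x_1=0$. Collecting the terms of order $z^N$ gives $b_N=\Phi_{\nu_N}$ for a rotation-invariant signed measure $\nu_N$.

### B. Cluster coefficients

In this section, $C$ and the $O$-terms may depend on $v_0,v_1,q$. Bound $|v|$ by $v_0\varkappa$. Each edge then carries a label $(a,a',t)$, and the labels have total measure $j_ij_k$. Cayley's formula gives
$$\sum_{\text{trees}}\prod_{ik}j_ij_k=N^{n-2}\prod_ij_i .$$
There are at most $2^N$ sequences $(j_i)$ with sum $N$, and $N^n/n!\le e^N$. The sum over $n$, durations, trees and labels therefore costs a factor $C^N$.

It remains to treat independent bridges, of radii $\rho_i$, whose positions have the weight
$$\prod_{\text{edges }ik}\varkappa(x_i-x_k+d_{ik}),\qquad|d_{ik}|\le\rho_i+\rho_k .$$
Put $\Sigma=\sum_i\rho_i$, so that $\mathbb E(1+\Sigma)^6\le CN^6$.

Integrating out all positions but one gives $\|\varkappa\|_1^{n-1}$. Since $\varkappa*\varkappa\le C\varkappa$, integrating out all positions but $x_i,x_k$ gives at most
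$$C^n\varkappa(x_i-x_k+d),\qquad|d|\le2\Sigma. \tag{17}$$
The radius of $K$ is at most $\Sigma+\sum_k|x_k-x_1|$, and $\varkappa$ has a finite first moment. Hence
$$\int(1+\rho)\,d|\nu_N|\le C^N,\qquad|b_N(\Omega)|\le C^N|\Omega| .$$
In particular, the expansion converges for small $z$, uniformly in $\Omega$.

Now consider a defective cluster, and let $y_l$ be the apex of loop $l$. The apex of the cluster is some $y_i\in\Omega$, and some loop $k$ meets $A$. There are two cases.

1. If $y_k\in\Omega$, then loop $k$ is itself defective. Integrating out the other loops, this case contributes at most $C^n\sum_k\mathcal E_{j_k}\le C^N\delta$, by Lemma 5.

2. If $y_k\in A$, then $k\ne i$ and $(y_i,y_k)$ is almost surely a defective pair. The weight (17) is at most $C^n(1+3\Sigma)^6\varkappa(y_i-y_k)$. Apply Lemma 1 to the variables $x_i$ and $x_k$, and then use (3). This case contributes at most $C^N\mathcal P\le C^N\delta$.

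Thus $\int\mathcal E\,d|\nu_N|\le C^N\delta$. Equations (2) and (16) now give
$$|b_N(B)-b_N(\Omega)|\le C^N\delta,$$
which is part (a).

### C. Thermodynamic state quantities

Summing (a) over $N\ge2$ proves (b). Differentiating the series shows that the mean particle numbers satisfy the same relation:
$$\bar N(B)-\bar N(\Omega)=qz\,[Z(B)-Z(\Omega)]\,(1+O(z)).$$

For (c), put $\eta=N/|\Omega|$. Enlarging $R_0$ if necessary, we have $Z(B)\ge c|B|$.

Suppose first that $Z(\Omega)\ge Z(B)/20$. Interpolate the coefficients by
$$b_k(t)=(1-t)b_k(\Omega)+tb_k(B),$$
and define $Z_l(t)$ by $\sum_lZ_l(t)z^l=\exp\sum_kb_k(t)z^k$. Then
$$lZ_l=\sum_{k=1}^lkb_kZ_{l-k},\qquad b_1\ge c|\Omega|,\qquad|b_k|\le C^k|\Omega| .$$
If the earlier ratios $Z_{i-1}/Z_i$ lie in $(0,2N/b_1]$, the terms with $k\ge2$ sum to $O(\eta)\,b_1Z_{l-1}$. For small $\eta$, induction therefore gives
$$Z_l>0,\qquad \frac{Z_{l-1}}{Z_l}=\frac l{b_1}(1+O(\eta))\qquad(l\le N).$$
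Part (a) bounds $|\dot b_k|$ by $C^k\dot b_1$. Hence
$$\frac d{dt}\ln Z_N=\sum_{k=1}^N\dot b_k\frac{Z_{N-k}}{Z_N}=N\frac{\dot b_1}{b_1}(1+O(\eta)).$$
Integration over $t\in[0,1]$ gives the formula in (c).

Suppose instead that $Z(\Omega)<Z(B)/20$. Take $z=20N/b_1(B)$, which is $O(\eta)$. For small $\eta$,
$$Z_N(\Omega)\le z^{-N}\Xi(\Omega)\le z^{-N}e^{N+O(\eta N)}\le\Bigl(\frac{e^2b_1(B)}{20N}\Bigr)^N<\Bigl(\frac{b_1(B)}{2N}\Bigr)^N\le Z_N(B).$$
The last inequality follows from the ratio bounds for the ball.

Equality in (b) or (c) forces $\delta=0$, and then $\mathcal M=0$. Since $\Omega$ is open, this means $\Omega\subset B$. By domain monotonicity, $Z(\Omega)=Z(B)$ makes the lowest eigenvalues equal. The positive ground state of $B$ then belongs to $H_0^1(\Omega)$, so $B\setminus\Omega$ has zero capacity. This completes the proof of the theorem. ∎

## VI. Further applications

### A. Spheres, cylinders and ellipsoids

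For large dilations of a fixed Lipschitz domain [19],
$$Z(\Omega)=\frac{|\Omega|}{(4\pi)^{3/2}}-\frac{|\partial\Omega|}{16\pi}\,(1+o(1)). \tag{18}$$
For any fixed nonspherical Lipschitz shape, part (b) therefore gives
$$\ln\Xi(B)-\ln\Xi(\Omega)=\frac{qz}{16\pi}\bigl(|\partial\Omega|-|\partial B|\bigr)\bigl(1+O(z)+o(1)\bigr).$$
At small fugacity, two large shapes of equal volume and different areas are thus ordered by area, whatever the statistics. The sphere has a strictly lower grand potential and free energy than every cylinder and every nonspherical ellipsoid.

Ref. [3] reports the largest free energy for the sphere in the spinless case. That ordering conflicts with Luttinger's inequality. A likely cause is that the degeneracy $2l+1$ multiplies the energy in the spherical spectrum used there.

### B. Breakdown under strong repulsion

**Proposition 6.** *For every $z>0$, there is a repulsive potential satisfying (1) for which the ball fails to maximize $\Xi$ at all large volumes.*

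*Proof.* Take $v=1_{\{|x|<a\}}$, and let $V=|B|$ with $R\ge a$. Cover $B$ by $J\le CV/a^3$ cubes of diameter less than $a$. By the Cauchy–Schwarz inequality, the interaction energy of $N$ particles is at least $\frac12(N^2/J-N)$.

For any $z'\le1/2$, the ideal canonical partition function is at most $z'^{-N}e^{Cqz'V}$. Summing over $N$ gives
$$\ln\Xi(B)\le Cqz'V+C_{z,z'}V/a^3 .$$

Now take $\lfloor V\rfloor$ unit cubes $Q$ at mutual distances greater than $a$, and one distant smaller cube to complete the volume. These components do not interact, so
$$\ln\Xi\ge\lfloor V\rfloor\ln\bigl(1+zZ(Q)\bigr).$$
Choosing $z'$ small and then $a$ large makes this exceed $\ln\Xi(B)$. ∎

For this potential the theorem still applies at smaller fugacity. The sphere therefore loses its optimality as the fugacity increases.

## VII. Conclusion and future perspectives

We have extended Luttinger's inequality to dilute interacting gases of each statistics, in the canonical and grand canonical ensembles. The comparison includes every open container, with no assumption of smoothness, convexity or connectedness. It holds at fixed density for arbitrarily large volume, and the one-particle deficit controls the shape dependence of every cluster coefficient.

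The constants $R_0$, $z_0$ and $n_0$ have not been evaluated. The proof does not cover hard cores or containers smaller than $R_0$, and it does not order entropies or heat capacities. It would be interesting to treat these cases and to locate the fugacity at which the sphere ceases to be optimal.
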